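# Cycle-level intersection products on varieties with a torus action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas, and Fischer and Pommersheim, lifted intersection with divisors on a toric variety from Chow groups to invariant cycles. We determine all normal varieties with a torus action on which such a lift exists. It exists exactly when the indeterminacy locus of every invariant rational function is a finite union of orbits. On a smooth variety, the same condition is necessary and sufficient for the whole equivariant intersection product to lift to a commutative, associative product of cycles. The condition always holds in complexity at most one and never holds in complexity at least three. For smooth varieties of complexity two we decide it in terms of weights.

## 1. Introduction

### The problem

We work over an algebraically closed field $k$ of any characteristic. Varieties are integral and separated, and subvarieties are closed. Cycles and Chow groups have rational coefficients. Let $T$ be a torus, let $M$ be its character group tensored with $\mathbb Q$, and put $\Lambda=\operatorname{Sym}M$. Throughout, $X$ is a **normal** $T$-variety. The action need not be faithful, and $T$ may be trivial.

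For a closed invariant set $Y\subset X$, let $Z(Y)$ be the vector space with basis the invariant subvarieties of $Y$. Put $Z^T(Y)=\Lambda\otimes Z(Y)$, where $\lambda[V]$ has degree $\dim V-\deg\lambda$. This module surjects onto the equivariant Chow group $A^T(Y)$. A cycle **lifts** $\alpha\in A^T_d(Y)$ if it lies in $Z^T(Y)$, is homogeneous of degree $d$, and has class $\alpha$. Let $\operatorname{Div}(X)$ be the space of invariant $\mathbb Q$-Cartier $\mathbb Q$-divisors, and write $|D|$ for the support of $D$.

**Definition.**

1. A **cycle-level action** is a family of commuting $\Lambda$-linear operators $z\mapsto D*z$ on $Z^T(X)$, linear in $D\in\operatorname{Div}(X)$, such that $D*[V]$ lifts $D\cdot[V]\in A^T(|D|\cap V)$.
2. For smooth $X$, a **cycle-level product** is a commutative, associative, $\Lambda$-bilinear product on $Z^T(X)$ such that $[W]*[V]$ lifts the refined intersection product $[W]\cdot[V]\in A^T(W\cap V)$.
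3. A **weak action** is a family of commuting linear operators $z\mapsto D*z$ on $Z(X)$, linear in $D$, such that $D*[V]$ is supported on $V$, and equals $[D|_V]$ whenever $V\not\subset|D|$.

For dimension reasons, cycle-level actions and products give the classical intersection cycle when the intersection is proper. A product restricts to an action. An action gives a weak action on reducing modulo $M\Lambda$.

For an invariant subvariety $V$, let $M(V)\subset M$ be the span of the weights of the semi-invariant rational functions on $V$. The **complexity** of $V$ is $c(V)=\operatorname{trdeg}_k k(V)^T$. Normal varieties of complexity zero are toric.

Following Thomas, a **complement map** assigns to each $V$ a subspace $\Psi(V)\subset M$ such that
$$M=M(V)\oplus\Psi(V),\qquad \Psi(V)\subset\Psi(W)\ \text{ whenever } W\subset V.$$
By Lemma 1 below, any inner product on $M$ gives one, namely $\Psi(V)=M(V)^\perp$.

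### Previous results

Thomas [Th] showed that a complement map on a toric variety gives a commutative action of divisors on $Z(X)$, and a ring structure in the simplicial case. Fischer and Pommersheim [FP1, Theorems 1 and 2] proved the equivariant versions. These constructions give formulas for Todd classes and lattice sums [PT, FP1, FP2]. The introduction of [FP1] asks in what circumstances such lifts exist on more general varieties.

To my knowledge, the toric theorems are the best previous answer. On general varieties, Kresch [Kr] studies cycle-level operators for certain divisors, but they commute only up to rational equivalence. The product of generalized cycles in [AESWY] is not associative. In complexity one, Chow groups and rings are described in [LLM, Nø, Bo, DM], all modulo rational equivalence.

### New results

Consider the following condition.

> **(I)** For every $f\in k(X)^T$, the indeterminacy locus of $f:X\dashrightarrow\mathbb P^1$ is a finite union of orbits.

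**Theorem A.** *For a normal $T$-variety $X$, the following are equivalent:*

- *(a) $X$ has a cycle-level action;*
- *(b) $X$ has a weak action;*
- *(c) $X$ satisfies (I).*

*If $X$ is smooth, they are also equivalent to:*

- *(d) $X$ has a cycle-level product.*

*When (I) holds, every complement map yields an action by formula (3) below. For smooth $X$ this action extends to a product. For toric $X$ it is the action of [FP1, Theorem 1].*

Suppose $X$ is smooth and $W$ is an invariant subvariety of codimension $r$. The maximal ideal of $\mathcal O_{X,W}$ is generated by $r$ semi-invariants. We call their weights $w_1,\dots,w_r$, taken in $M/M(W)$, the **conormal weights** of $W$.

**Theorem B.**

1. *If $c(X)\le1$, then (I) holds.*
2. *If $c(X)\ge3$, then (I) fails.*
3. *For smooth $X$, condition (I) fails if and only if the conormal weights of some $W$ with $c(W)>0$ satisfy a relation $\sum a_iw_i=0$ with both a positive and a negative coefficient.*

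Thus the Fischer–Pommersheim action extends to every normal variety of complexity one, and their ring extends to every smooth one. No completeness or rationality is assumed.

**Examples.**

- The Grassmannian $\operatorname{Gr}(2,n)$, $n\ge3$, has complexity $n-3$ under the diagonal torus. It has a cycle-level product exactly when $n\le4$, since the two conormal weights of $\operatorname{Gr}(2,4)\subset\operatorname{Gr}(2,5)$ are equal. The Chow ring of $\operatorname{Gr}(2,4)$ is not generated by divisors, which is the property used in the toric construction.
- On a smooth threefold with a nontrivial $\mathbb G_m$-action, only pointwise fixed curves can obstruct. A product exists exactly when no such curve has $w_1w_2>0$. So $\mathbb A^3$ has a product for the weights $(1,-1,0)$, and none for $(1,1,0)$.
- If $T$ is trivial, then all cycles are invariant, and an action exists exactly when $\dim X\le2$.

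We also strengthen the toric theorem itself.

**Theorem C.** *Let $X$ be a toric variety with dense torus $T$.*

1. *For every complement map, the action of divisors extends to an action of the whole operational equivariant Chow ring, such that $\gamma*[V]$ lifts $\gamma\cap[V]\in A^T(V)$ for homogeneous $\gamma$.*
2. *If $X$ is simplicial, every cycle-level action comes from a unique complement map.*

The ring in part 1 is the ring of piecewise polynomials on the fan [Pa]. It need not be generated by divisors. We do not treat the Todd class formulas of [FP1].

## 2. Preliminaries

A *semi-invariant* is a nonzero rational eigenfunction $f$ of $T$. Write $c_1(D)$ for the equivariant first Chern class of an invariant divisor $D$. We fix the sign of the weight $\operatorname{wt}f\in M$ so that $c_1(\operatorname{div}f)=\operatorname{wt}f$.

We use the following known results.

**Affine charts** [Su]. A normal $T$-variety is covered by invariant affine open sets.

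**Brion's presentation** [Br, Theorem 2.1]. The kernel of $Z^T(Y)\to A^T(Y)$ is generated over $\Lambda$ by the cycles $[\operatorname{div}f]-\operatorname{wt}(f)[V]$, where $f$ is a semi-invariant on an invariant subvariety $V\subset Y$.

**Refined intersections** [Fu, Chapters 2 and 8]. Intersection with divisors is commutative in Chow groups with supports and satisfies the projection formula. Refined products on a smooth variety are commutative and associative. They are compatible with intersection with divisors, with Chern classes, and with enlarging supports. These facts hold equivariantly by the construction of [EG].

**Reciprocity for the tame symbol** [Kr, §1]. For nonzero rational functions $a,b$ on a normal variety,
$$\sum_W\operatorname{div}\big((a^{\operatorname{ord}_Wb}/b^{\operatorname{ord}_Wa})|_W\big)=0$$
as a cycle, where $W$ runs over the prime divisors. Equality of cycles is local. Hence Cartier divisors $D,E$ on a normal variety satisfy
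$$\sum_W\big[(\operatorname{ord}_W(E)\,D-\operatorname{ord}_W(D)\,E)|_W\big]=0.\tag{1}$$

**Lemma 1.** *Let $W\subset V$ be invariant subvarieties of $X$.*

1. *$V$ has a dense invariant open subset $S\times O$, where $T$ acts trivially on $S$, $k(S)=k(V)^T$, and $O$ is an orbit of dimension $\dim M(V)$. In particular, $\dim V=c(V)+\dim M(V)$.*
2. *Every semi-invariant on $W$ lifts to a semi-invariant unit of $\mathcal O_{X,W}$ of the same weight. Hence $M(W)\subset M(V)$ and $c(W)\le c(V)$.*
3. *If $W\neq V$, some semi-invariant in $\mathcal O_{X,W}$ vanishes on $W$ but not on $V$. There is also an invariant subvariety $V'$ with $W\subset V'\subset V$ and $\dim V'=\dim W+1$.*
4. *$V$ has finitely many orbits if and only if $c(V)=0$.*
5. *Every invariant Cartier divisor has a semi-invariant local equation at the generic point of $W$.*

*Proof.* Choose an invariant affine open set $U$ meeting $W$. The coordinate rings of $U$, $V\cap U$ and $W\cap U$ are graded by characters. A semi-invariant is a ratio of homogeneous elements, because its ideal of denominators is homogeneous.

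For part 1, let $\Gamma$ be the lattice of weights of semi-invariants on $V$. After inverting a homogeneous element, $k[V\cap U]$ contains homogeneous units whose weights form a basis of $\Gamma$. It is then $B_0\otimes k[\Gamma]$, where $B_0$ is its part of degree zero.

For part 2, lift a homogeneous numerator and denominator to $k[U]$. Lifts of algebraically independent functions on $W$ are algebraically independent on $V$.

For part 3, take a homogeneous element of the ideal of $W\cap U$ that is not in the ideal of $V\cap U$. Some component of its zero set in $V\cap U$ contains $W\cap U$. This component has codimension one, and it is invariant because $T$ is connected. Iterating gives $V'$.

Part 4 follows from parts 1 and 2 by induction on dimension.

For part 5, the fractional ideal of the divisor on $U$ is homogeneous and locally principal. So one of its homogeneous generators generates it at $W$. ∎

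Call an invariant subvariety **small** if its complexity is zero, and **large** otherwise. An invariant subvariety containing a large one is large.

## 3. Reduced cycles

Fix a complement map $\Psi$. Call a cycle $\sum\lambda_V[V]$ **reduced** if $\lambda_V\in\operatorname{Sym}\Psi(V)$ for every $V$. In particular, cycles with constant coefficients are reduced.

**Lemma 2.** *Let $Y'\subset Y$ be closed invariant subsets of $X$. Suppose that $Y\setminus Y'$ is a finite union of orbits, with closures $W_1,\dots,W_s$. Then the natural map*
$$A^T(Y')\oplus\bigoplus_i\operatorname{Sym}\Psi(W_i)\,[W_i]\longrightarrow A^T(Y)$$
*is an isomorphism. In particular, if $Y$ has finitely many orbits, every homogeneous class in $A^T(Y)$ has a unique reduced lift.*

*Proof.* An orbit of maximal dimension in $Y\setminus Y'$ is open in $Y$. By induction we may therefore assume that $Y\setminus Y'$ is a single orbit $O$. Its closure $W$ is the only invariant subvariety of $Y$ not contained in $Y'$.

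Choose semi-invariants $f_1,\dots,f_r$ on $W$ whose weights $m_i$ form a basis of $M(W)$. Put $D_i=\operatorname{div}f_i$. Since $k(W)^T=k$, Brion's relations on $W$ are spanned by
$$\rho_i=[D_i]-m_i[W].$$
The cokernel of $A^T(Y')\to A^T(Y)$ is thus $(\Lambda/M(W)\Lambda)[W]$, and $\operatorname{Sym}\Psi(W)[W]$ maps isomorphically onto it.

It remains to show that $A^T(Y')\to A^T(Y)$ is injective. For this we must show that a combination $\sum p_i\rho_i$ supported on $Y'$, with $p_i\in\Lambda$, is zero in $A^T(Y')$. The support condition says that $\sum p_im_i=0$. The $m_i$ form a regular sequence, so $\sum p_i\rho_i$ is a $\Lambda$-combination of the cycles
$$m_j\rho_i-m_i\rho_j=m_j[D_i]-m_i[D_j].$$
Each $f_i$ is invertible on $O$. In $A^T(W\setminus O)$, the displayed cycle has class $D_j\cdot[D_i]-D_i\cdot[D_j]$, which is zero by [Fu, Theorem 2.4]. ∎

Call a $\Lambda$-linear operator on $Z^T(X)$ **admissible** if it sends each $[V]$ to a reduced cycle supported on $V$. Since $\Psi(V)\subset\Psi(W)$ for $W\subset V$, *admissible operators preserve reduced cycles*.

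## 4. Condition (I) and valuations

Put $K=k(X)^T$ and $R_V=K\cap\mathcal O_{X,V}$. By Lemma 1(2), the local ring $R_V$ has residue field $k(V)^T$.

An indeterminacy locus has infinitely many orbits exactly when it contains a large subvariety. A function $f\ne0$ defines a morphism to $\mathbb P^1$ at the generic point of $V$ exactly when $f$ or $1/f$ lies in $\mathcal O_{X,V}$. Therefore
$$\text{(I) holds}\iff R_V\text{ is a valuation ring of }K\text{ for every large }V.\tag{2}$$

*Proof of Theorem B(1).* Let $V$ be large, and choose $g\in R_V$ with nonconstant restriction to $V$. Every nonzero polynomial in $g$ is a unit, so $k(g)\subset\mathcal O_{X,V}$. The field $K$ is algebraic over $k(g)$, and $\mathcal O_{X,V}$ is integrally closed. Hence $R_V=K$. ∎

*Proof of Theorem B(2).* Take $S\times O\subset X$ as in Lemma 1(1), so that $\dim S\ge3$. Let $x,y$ be two members of a system of local coordinates at a smooth point of $S$. Near that point, $x/y$ is indeterminate along $\{x=y=0\}\times O$, which has infinitely many orbits. ∎

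**Lemma 3.** *Assume (I), and let $V$ be large. Either $R_V=K$ and $c(V)=c(X)$, or $R_V$ is a discrete valuation ring of $K$ and $c(V)=c(X)-1$.*

*Proof.* By Theorem B(2), $c(X)\le2$. If the valuation ring $R_V$ is not $K$, its residue field has transcendence degree less than $c(X)$. This forces $c(V)=1$ and $c(X)=2$. A valuation of a function field whose residue field has transcendence degree exactly one less is discrete of rank one [ZS, Chapter VI, §14]. ∎

## 5. Construction of the action

In this section we assume (I) and prove (c)⇒(a).

### Choosing local equations

Let $F$ be the group of semi-invariants on $X$ modulo $k^*$, tensored with $\mathbb Q$ and written additively. There are linear maps $\operatorname{div}:F\to\operatorname{Div}(X)$ and $\operatorname{wt}:F\to M(X)$. The second is surjective, with kernel $F_0=(K^*/k^*)\otimes\mathbb Q$. Put
$$\operatorname{Div}_V=\{D:V\not\subset|D|\},\qquad U_V=\operatorname{div}^{-1}(\operatorname{Div}_V).$$
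By normality, $U_V$ is spanned by the semi-invariant units of $\mathcal O_{X,V}$. Using Lemma 1, we get
$$\operatorname{wt}(U_V)=M(V),\qquad F_0\cap U_V=(R_V^*/k^*)\otimes\mathbb Q,\qquad F/U_V\cong\operatorname{Div}(X)/\operatorname{Div}_V.$$

Choose a linear section $s:M(X)\to F$ of $\operatorname{wt}$. For each local $k$-subalgebra $R\subset K$, choose a complement $\Theta(R)$ of $(R^*/k^*)\otimes\mathbb Q$ in $F_0$. Define
$$\Phi_V=\Theta(R_V)\oplus s\big(\Psi(V)\cap M(X)\big).$$

**Lemma 4.**

1. *$F=U_V\oplus\Phi_V$, and $\operatorname{wt}(\Phi_V)\subset\Psi(V)$.*
2. *If $W\subset V$ and $W$ is large, then $\Phi_V\subset\Phi_W$.*
3. *If $V$ is large, then $\dim\big(\operatorname{Div}(X)/\operatorname{Div}_V\big)=\operatorname{codim}V$.*

*Proof.* Part 1 follows from the two decompositions
$$M(X)=M(V)\oplus(\Psi(V)\cap M(X)),\qquad F_0=(F_0\cap U_V)\oplus\Theta(R_V).$$

For part 2, note that $R_W\subset R_V$. If $R_V=K$, then $\Theta(R_V)=0$. Otherwise both rings are discrete valuation rings of $K$, so they are equal. In both cases $\Theta(R_V)\subset\Theta(R_W)$. We also have $\Psi(V)\subset\Psi(W)$.

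For part 3, Lemma 3 gives $\dim\Theta(R_V)=c(X)-c(V)$. By Lemma 1(1),
$$\dim\Phi_V=c(X)-c(V)+\dim M(X)-\dim M(V)=\operatorname{codim}V.\qquad∎$$

### The formula

For $D\in\operatorname{Div}(X)$, let $\varphi_V(D)$ be the unique element of $\Phi_V$ with $D-\operatorname{div}\varphi_V(D)\in\operatorname{Div}_V$. It depends linearly on $D$. Define
$$D*[V]=\big[(D-\operatorname{div}\varphi_V(D))|_V\big]+\operatorname{wt}(\varphi_V(D))\,[V],\tag{3}$$
and extend $\Lambda$-linearly.

If $V\not\subset|D|$, then $D*[V]=[D|_V]$. In all cases $D*[V]$ lifts $c_1(D)\cap[V]\in A^T(V)$. So the lifting axiom holds. The operators are admissible by Lemma 4(1). Lemma 2 then gives:
$$\text{for small }V,\ \ D*[V]\text{ is the unique reduced lift of }c_1(D)\cap[V]\in A^T(V).\tag{4}$$

For toric $X$ we have $F=M$ and $\Phi_V=\Psi(V)$. In the notation of [FP1], $\varphi_{V(\sigma)}(D)=d_\sigma^\Psi$, and (3) becomes their formula
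$$D*V_\sigma=\sum_{\tau\to\sigma}\langle d_\tau-d_\sigma^\Psi,n_{\tau,\sigma}\rangle V_\tau+d_\sigma^\Psi V_\sigma .$$

### Commutativity

Fix $V$. We prove that $D*(E*[V])=E*(D*[V])$. Since $\operatorname{Div}(X)=\operatorname{Div}_V+\operatorname{div}\Phi_V$, bilinearity and symmetry leave two cases.

**Case 1: $D=\operatorname{div}\varphi$ with $\varphi\in\Phi_V$, and $E$ is arbitrary.** Put $m=\operatorname{wt}\varphi\in\Psi(V)$. We claim that $D*[W]=m[W]$ for every invariant subvariety $W\subset V$.

If $W$ is large, then $\varphi\in\Phi_W$ by Lemma 4(2), and the claim follows from (3). If $W$ is small, then $m[W]$ is a reduced lift of $c_1(D)\cap[W]$, and the claim follows from (4).

Thus $D$ acts on $Z^T(V)$ as the scalar $m$, and it commutes with $E$ there.

**Case 2: $D,E\in\operatorname{Div}_V$.** After scaling, both divisors are Cartier. Let $\nu:\widetilde V\to V$ be the normalization, to which the $T$-action lifts. For an invariant prime divisor $W'\subset\widetilde V$, put
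$$G_{W'}=\operatorname{ord}_{W'}(\nu^*E)\,D-\operatorname{ord}_{W'}(\nu^*D)\,E\ \in\operatorname{Div}_V.$$
Then $\nu^*G_{W'}$ has order zero along $W'$, so it restricts to $W'$. We claim that
$$\nu_*\big[(\nu^*G_{W'})|_{W'}\big]=G_{W'}*\nu_*[W'].\tag{5}$$
Let $W=\nu(W')$, which has codimension one in $V$.

Suppose $W$ is small. The left side of (5) is an invariant cycle on $W$ with constant coefficients, so it is reduced. By the projection formula it lifts $c_1(G_{W'})\cap\nu_*[W']\in A^T(W)$. Now (4) gives (5).

Suppose $W$ is large. By Lemma 4(3), $\operatorname{Div}_W$ is a hyperplane in $\operatorname{Div}_V$. The functional $G\mapsto\operatorname{ord}_{W'}(\nu^*G)$ on $\operatorname{Div}_V$ vanishes on this hyperplane, and it is nonzero by Lemma 1(3). Its kernel is therefore $\operatorname{Div}_W$. Hence $G_{W'}\in\operatorname{Div}_W$, and $G_{W'}*[W]=[G_{W'}|_W]$. So (5) is the ordinary projection formula for a Cartier divisor under the finite map $W'\to W$.

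Now apply (1) to $\nu^*D$ and $\nu^*E$. Only invariant prime divisors contribute. Pushing forward and using (5) gives
$$0=\sum_{W'}G_{W'}*\nu_*[W']=D*\nu_*[\nu^*E]-E*\nu_*[\nu^*D]=D*[E|_V]-E*[D|_V].$$
This is the required identity, and (c)⇒(a) is proved. ∎

## 6. The product on a smooth variety

Assume that $X$ is smooth and satisfies (I). We prove (c)⇒(d). As in [Th], we make $Z^T(X)$ a cyclic module over a commutative algebra. Divisors no longer suffice, so we add an operator for each small subvariety.

**Step 1: operators for small subvarieties.** For small $W$, let $L_W[V]$ be the unique reduced lift of $[W]\cdot[V]\in A^T(W\cap V)$, and extend $\Lambda$-linearly. The operator $L_W$ is admissible, and $L_W[X]=[W]$.

For small $W$ and $W'$, both $L_WL_{W'}[V]$ and $L_{W'}L_W[V]$ are reduced lifts of the triple product in $A^T(W\cap W'\cap V)$. They are equal by Lemma 2. Similarly, $L_W(D*[V])$ and $D*L_W[V]$ are reduced lifts of $c_1(D)\cap([W]\cdot[V])\in A^T(W\cap V)$, so they are equal.

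Thus the $L_W$ and the divisor operators generate a commutative $\Lambda$-algebra $\mathcal E$ of endomorphisms of $Z^T(X)$.

**Step 2: cutting out a large subvariety.** Let $W$ be large, of codimension $r$. As $X$ is smooth, the invariant prime divisors containing $W$ form a basis of $\operatorname{Div}(X)/\operatorname{Div}_W$. By Lemma 4(3) there are exactly $r$ of them, say $D_1,\dots,D_r$. Put $Y=D_1\cap\dots\cap D_r$.

We claim that $W$ is a component of $Y$ and that all other components are small. Any component containing $W$ is large, so it suffices to show that every large component $W'$ equals $W$.

We have $\operatorname{codim}W'\le r$. Applying the same count to $W'$ shows that $D_1,\dots,D_r$ are all the invariant prime divisors containing $W'$. A semi-invariant lies in $\mathcal O_{X,W}$ exactly when its orders along the $D_i$ are nonnegative, and it is a unit exactly when they all vanish. The same description holds for $W'$.

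Let $\operatorname{Spec}A$ be an invariant affine open set meeting $W$. Then $A\subset\mathcal O_{X,W'}$. The maximal ideal of $\mathcal O_{X,W'}$ contracts to a $T$-stable ideal of $A$. This ideal has the same homogeneous elements as the ideal of $W$, so the two are equal. Hence $\mathcal O_{X,W}\subset\mathcal O_{X,W'}$. By symmetry the two local rings coincide. Since $X$ is separated, $W=W'$.

**Step 3: operators for large subvarieties.** Keep the notation of Step 2. The cycle $D_1*\dots*D_r*[X]$ is a reduced lift of $D_1\cdots D_r\in A^T_{\dim W}(Y)$. Every subvariety occurring in it has dimension at least $\dim W$. By Step 2,
$$D_1*\dots*D_r*[X]=n[W]+\sum_j\lambda_j[W_j],\tag{6}$$
where the $W_j\subset Y$ are small and $\lambda_j\in\operatorname{Sym}\Psi(W_j)$. Removing the other components of $Y$ shows that $n$ is the intersection multiplicity of the $D_i$ along $W$. In particular, $n>0$. Define
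$$L_Wz=\frac1n\Big(D_1*\dots*D_r*z-\sum_j\lambda_jL_{W_j}z\Big).$$
Then $L_W\in\mathcal E$ and $L_W[X]=[W]$.

The map $\mathcal E\to Z^T(X)$, $L\mapsto L[X]$, is therefore surjective. It is also injective: if $L[X]=0$, then $L[V]=LL_V[X]=L_VL[X]=0$ for every $V$. Transporting the multiplication of $\mathcal E$ gives a commutative, associative product on $Z^T(X)$ with $[W]*[V]=L_W[V]$. It extends the action, because $D*[X]=[D]$.

**Step 4: the lifting axiom.** For small $W$ the axiom holds by definition. Let $W$ be large, with $Y$ as above.

The cycle $L_W[V]$ is reduced, since each $L_{W_j}[V]$ is reduced and supported on $W_j$. It is supported on $Y\cap V$. By (6), it lifts the image of $[W]\cdot[V]$ under
$$A^T(W\cap V)\to A^T(Y\cap V).$$
The set $(Y\cap V)\setminus(W\cap V)$ is a finite union of orbits, so Lemma 2 applies to this pair. Its direct sum decomposition shows that $L_W[V]$ has no terms outside $W\cap V$, and that its class in $A^T(W\cap V)$ is $[W]\cdot[V]$. ∎

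## 7. The obstruction

We noted (d)⇒(a)⇒(b) in the introduction. To finish Theorem A, it remains to prove (b)⇒(c).

Suppose that $X$ has a weak action, and that the indeterminacy locus $B$ of some $f\in K$ has a large irreducible component $W$. Since $X$ is normal, $\operatorname{codim}W\ge2$.

**Two subvarieties through $W$.** Let $t\in\{0,1\}$. Some prime divisor along which $f-t$ vanishes contains $W$. Otherwise normality would give $1/(f-t)\in\mathcal O_{X,W}$, contradicting $W\subset B$. This prime divisor is invariant. By Lemma 1(3), it contains an invariant subvariety $V_t\supset W$ with $\dim V_t=\dim W+1$. As $W$ is a component of $B$, we have $V_t\not\subset B$. Hence
$$f\in\mathcal O_{X,V_t},\qquad f|_{V_t}=t.$$

By Lemma 1(3) again, there is a principal invariant divisor $E_t$ with $V_t\not\subset|E_t|$ and
$$E_t*[V_t]=n_t[W]+C_t,\qquad n_t>0,$$
where the support $|C_t|$ does not contain $W$.

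**An invariant function on $W$.** Since $W$ is large, there is $g\in R_W$ with $g|_W$ nonconstant. Choose a closed point $w\in W$ outside $|C_0|\cup|C_1|$ at which $g$ is regular. Subtracting a constant from $g$, we may assume $g(w)=0$. Put
$$Q_t=\operatorname{div}\frac{g-f}{g-t}.$$

**The contradiction.** The function $(g-f)/(g-t)$ is a unit of $\mathcal O_{X,V_t}$ and restricts to $1$ on $V_t$. So $Q_t*[V_t]=0$. Commutativity gives
$$0=Q_t*(E_t*[V_t])=n_t\,Q_t*[W]+Q_t*C_t.$$
Thus $Q_t*[W]$ is supported on $|C_t|$, which does not contain $w$. This holds for both values of $t$.

On the other hand, $Q_1-Q_0=\operatorname{div}\big(g/(g-1)\big)$ meets $W$ properly, so
$$Q_1*[W]-Q_0*[W]=\Big[\operatorname{div}\Big(\frac g{g-1}\Big|_W\Big)\Big].$$
The function on the right is nonzero, is regular at $w$, and vanishes at $w$. Its divisor therefore has a component through $w$. This contradiction completes the proof of Theorem A. ∎

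## 8. The weight criterion

*Proof of Theorem B(3).* Let $W$ be an invariant subvariety of the smooth variety $X$, and put $\mathcal O=\mathcal O_{X,W}$. Let $x_1,\dots,x_r$ be semi-invariant generators of the maximal ideal $\mathfrak m$, with $r=\operatorname{codim}W$. Call a relation $\sum a_iw_i=0$ *mixed* if it has coefficients of both signs. By (2), it suffices to show that $R_W$ is a valuation ring of $K$ exactly when there is no mixed relation.

Suppose there is a mixed relation. By Lemma 1(2), we can scale it so that the $a_i$ are integers and the Laurent monomial $x^a$ has the weight of a semi-invariant unit $u$. Then $x^a/u\in K$, and neither it nor its inverse lies in the factorial ring $\mathcal O$.

Now suppose there is no mixed relation. Then any two monomials in the $x_i$ with the same weight in $M/M(W)$ are comparable under divisibility. We show that every semi-invariant $h\in\mathcal O$ is a unit times a monomial.

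If $h\in\mathfrak m$, then $h=\sum h_ix_i$, where each $h_i\in\mathcal O$ is zero or a semi-invariant of weight $\operatorname{wt}h-\operatorname{wt}x_i$. To see this, work in an invariant affine chart meeting $W$ on which $h$ and the $x_i$ are regular. The ideal $((x_1,\dots,x_r):h)$ is homogeneous, so it contains a homogeneous element $b$ not vanishing on $W$. Write $bh$ as a combination of the $x_i$, take homogeneous components, and divide by $b$.

Repeating this for every coefficient that is not a unit gives an $\mathfrak m$-adic expansion $h=\sum_au_ax^a$. Each nonzero $u_a$ is a semi-invariant unit with $\operatorname{wt}(u_ax^a)=\operatorname{wt}h$. The monomials that occur have the same weight in $M/M(W)$, so one of them, $x^a$, divides all the others. Hence
$$h-u_ax^a\in\bigcap_N\big(x^a\mathfrak m+\mathfrak m^N\big)=x^a\mathfrak m$$
by Krull's intersection theorem. Thus $h$ is a unit times $x^a$.

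It follows that each $f\in K^*$ is a semi-invariant unit times a Laurent monomial $x^a$ with $\sum a_iw_i=0$. This relation is not mixed, so $f$ or $1/f$ lies in $\mathcal O$. ∎

## 9. Toric varieties

*Proof of Theorem C(1).* Every invariant subvariety is small. For a homogeneous operational class $\gamma$, define $\gamma*[V]$ to be the unique reduced lift of $\gamma\cap[V]\in A^T(V)$. Extend $\Lambda$-linearly in the cycle and additively in $\gamma$.

These operators are admissible. Hence $\gamma*(\delta*[V])$ is a reduced lift of $(\gamma\delta)\cap[V]$, and it equals $(\gamma\delta)*[V]$ by Lemma 2. By (4), the class $c_1(D)$ acts as $D$ does. ∎

*Proof of Theorem C(2).* Let $*$ be any cycle-level action. For $m\in M$, let $D_m$ be the principal invariant $\mathbb Q$-divisor of weight $m$. The cycles $D_m*[V]$ and $m[V]$ lift the same class in $A^T_{\dim V-1}(V)$. Brion's presentation in this degree gives a unique $\pi_V(m)\in M(V)$ with
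$$D_m*[V]=m[V]+[D_{\pi_V(m)}|_V]-\pi_V(m)[V].$$
The map $\pi_V$ is linear. It is the identity on $M(V)$, because $D_m$ meets $V$ properly for $m\in M(V)$. Therefore
$$\Psi(V):=\ker\pi_V=\{m: D_m*[V]=m[V]\}$$
is a complement of $M(V)$.

Let $W\subset V$. Since $X$ is simplicial, a nonzero multiple of $[W]$ is obtained from $[V]$ by successive proper intersections with invariant prime divisors. By commutativity, $D_m*[V]=m[V]$ implies $D_m*[W]=m[W]$. So $\Psi$ is a complement map.

Every invariant divisor is a sum $D'+D_m$ with $D'\in\operatorname{Div}_V$ and $m\in\Psi(V)$. Hence the action is given by (3) for this $\Psi$. The displayed description of $\Psi(V)$ recovers a complement map from its action, which proves uniqueness. ∎

## References

- [AESWY] M. Andersson, D. Eriksson, H. Samuelsson Kalm, E. Wulcan, A. Yger, *Nonproper intersection products and generalized cycles*, arXiv:1908.11759.
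- [Bo] A. M. Botero, *Generalized Minkowski weights and Chow rings of T-varieties*, arXiv:2202.03088.
- [Br] M. Brion, *Equivariant Chow groups for torus actions*, Transform. Groups 2 (1997), 225–267.
- [DM] P. Dighe, V. M. Mallick, *Equivariant Chow groups of a complexity one T-variety*, arXiv:2305.00748.
- [EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.
- [FP1] B. Fischer, J. Pommersheim, *Cycle-level products in equivariant cohomology of toric varieties*, arXiv:1407.7168.
- [FP2] B. Fischer, J. Pommersheim, *An algebraic construction of sum-integral interpolators*, arXiv:2101.04845.
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [Kr] A. Kresch, *Canonical rational equivalence of intersections of divisors*, Invent. Math. 136 (1999), 483–496. Section numbers follow arXiv:alg-geom/9710011.
- [LLM] A. Laface, A. Liendo, J. Moraga, *On the topology of rational T-varieties of complexity one*, arXiv:1503.06023.
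- [Nø] B. I. U. Nødland, *Chow groups and pseudoeffective cones of complexity one T-varieties*, arXiv:1907.10941.
- [Pa] S. Payne, *Equivariant Chow cohomology of toric varieties*, Math. Res. Lett. 13 (2006), 29–41.
- [PT] J. Pommersheim, H. Thomas, *Cycles representing the Todd class of a toric variety*, J. Amer. Math. Soc. 17 (2004), 983–994.
- [Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974), 1–28.
- [Th] H. Thomas, *Cycle-level intersection theory for toric varieties*, Canad. J. Math. 56 (2004), 1094–1120.
- [ZS] O. Zariski, P. Samuel, *Commutative Algebra*, Vol. II, Van Nostrand, 1960.
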